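# Exact Second-Order Limits of Sliding-Block Decoders for Source Coding and Simulation of IID Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sliding-block decoder with a table of $N$ entries can be used for trellis source coding or for rate-constrained simulation. For both problems we show that the best such decoder misses the distortion-rate function by $(C+o(1))/(\ln N)^2$, and we identify the two constants. The random permutation decoder of Mao, Gray, and Linder attains both constants almost surely. This proves the coding theorem they anticipated, and shows that no design of the table can improve on it in the leading term. For the Gaussian source the simulation constant is strictly larger than the source coding constant, so the classical equivalence of the two problems fails at second order. The results cover Gaussian and bounded real sources under squared error, and finite-alphabet sources under a rank condition.

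## I. Introduction

A sliding-block decoder keeps the last $L$ channel symbols in a shift register and outputs the table entry that they address. Together with a Viterbi encoder it forms a trellis source code, whose cost per source letter is proportional to the size $N$ of the table. The basic design questions are how close such a code can come to the distortion-rate function, and which table should be used.

The same decoder can be driven by equiprobable independent symbols. It then simulates the source, with an accuracy measured by the $\bar d$ distance. Gray [3] showed that for independent identically distributed (IID) sources, among others, simulation and source coding have the same optimum when $L$ is unrestricted.

Viterbi and Omura [2] proved a source coding theorem for time-varying trellises with random labels. The theorem of [3] for time-invariant decoders is an existence result. Practical tables have come from structured designs and numerical search [4], [5]. Mao, Gray, and Linder [1] derived necessary conditions for asymptotic optimality and proposed filling the table with randomly permuted quantiles of the Shannon optimal reproduction distribution. Their experiments led them to expect a coding theorem, and they raised the question of how much a better permutation could gain. Decoders of this kind are now used to quantize language models [6], [7]. As of November 2026 the expected theorem had not appeared [7, App. B.3], and we know of no published converse giving the dependence on $L$.

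We determine the optimal performance to second order for both problems, and prove that the random permutation decoder achieves it. For the unit Gaussian source with distortion-rate value $D$, the least distortion attainable with $N$ table entries is

$$
D+\frac{D(1-D^2)\,\gamma\big(\sqrt{(1-D)/(1+D)}\big)+o(1)}{(\ln N)^2}. \tag{1}
$$

Here $\gamma$ is the decay rate of the probability that one Brownian motion stays in a strip carried by another [11], [12]. For comparison, the redundancy of block codes of length $n$ for discrete sources is of order $(\ln n)/n$ [8].

The inverse-square law is the one that Brunet and Derrida [9] found for fronts with a cutoff, and that Bérard and Gouéré [10] proved for branching random walks with selection. The function $\gamma$ appears for killed branching random walks in a random environment [13]. We borrow from that literature the use of barriers with first and second moments, and we borrow soft covering from [14], [15]. Two further ingredients are needed here. The first shows that the labels of any good decoder, however designed, fluctuate like independent ones. The second confines the information density to a strip while leaving the laws of both the source and the reproduction exactly unchanged.

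Section II gives definitions and Section III states the results. Section IV derives necessary conditions for good decoders and deduces the converse. Section V analyzes the random permutation decoder, and Section VI compares the result with the experiments of [1].

## II. Preliminaries

### A. Notation

Logarithms are natural. The oscillation $\operatorname{osc}$ of a path is its maximum minus its minimum. Constants do not depend on $L$. A quantity is *negligible* if it is $O(L^{-q})$ for every $q$.

We use three standard facts about the relative entropy $H(P\|Q)$.

* **(E1)** If $Q=Q_1^k$ and $\bar P$ is the average of the $k$ marginals of $P$, then $H(\bar P\|Q_1)\le H(P\|Q)/k$.
* **(E2)** $H(P\|Q)\ge P(E)\ln\frac{P(E)}{Q(E)}-P(E)$. Hence $H(P\|Q)=O(\theta)$ and $Q(E)=o(\theta)$ imply $P(E)=o(\theta)$.
* **(E3)** $|E_Pf-E_Qf|^2\le 2H(P\|Q)(E_Pf^2+E_Qf^2)$. This follows from Cauchy–Schwarz and $\int(\sqrt{dP}-\sqrt{dQ})^2\le H(P\|Q)$.

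### B. Sliding-block decoders

The source is IID with law $\mu$ on $A$. The reproduction alphabet is $\hat A$ and the distortion measure is $d$. The channel alphabet has $M\ge2$ symbols, so the rate is $R=\ln M$.

A decoder $g$ of length $L$ assigns a label in $\hat A$ to each word of $L$ symbols. Such a word is called a *branch*. Put
$$N=M^L,\qquad \Lambda=\ln N=LR .$$
An input $u$ of length $n+L-1$ produces $y_t(u)=g(u_t,\dots,u_{t+L-1})$ for $1\le t\le n$. Define
$$
D_n(g)=\frac1nE\min_u\sum_{t=1}^n d(X_t,y_t(u)),\qquad
\Delta_n(g)=\frac1n\inf E\sum_{t=1}^n d(X_t,y_t(U)),
$$
where the infimum is over couplings of $X^n$ with a uniformly distributed input $U$.

By superadditivity both sequences converge to their suprema, $D(g)$ and $\Delta(g)$. The number $D(g)$ is the limiting distortion of the Viterbi encoder, and no encoder does better. The number $\Delta(g)$ is the $\bar d$ distance [16] between the source and the simulated process.

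### C. Sources and the rate-distortion function

Let $D^*=D_X(R)$ be the distortion-rate function. We assume that $D^*$ exceeds the least distortion attainable with unlimited rate. For the sources below, the Kuhn–Tucker conditions [17] provide $\lambda\in(0,\infty)$ and a Shannon optimal reproduction distribution $\nu$ with the following properties. Put
$$
\imath(x,y)=-\lambda d(x,y)-\ln\int e^{-\lambda d(x,y')}\nu(dy'),\qquad c(y)=\int e^{\imath(x,y)}\mu(dx).
$$
Then $c\le1$, with equality $\nu$-almost everywhere. The law $P^*=e^{\imath}\,\mu\times\nu$ satisfies $E^*\imath=R$ and $E^*d=D^*$. We also write $P^*$ for its product extensions.

Let $\mathcal K=\{y:c(y)=1\}$ and $\mu_y=e^{\imath(\cdot,y)}\mu/c(y)$. Expectation under $\mu_y$ is denoted by $E_y$. Put
$$\eta=\imath-R,\qquad \xi_t=\sum_{s\le t}\eta(X_s,Y_s).$$
Every pair $(X,Y)$ with $X\sim\mu$ satisfies
$$
\lambda\big(Ed(X,Y)-D^*\big)=-E\eta(X,Y). \tag{2}
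$$

We treat three classes of sources.

* **(G)** The standard Gaussian source with squared error. Here $D^*=M^{-2}$, $\lambda=1/(2D^*)$, $\nu=\mathcal N(0,1-D^*)$, $\mu_y=\mathcal N(y,D^*)$, $c\equiv1$, and $\eta=x^2/2-(x-y)^2/(2D^*)$.
* **(B)** Bounded real sources with infinite support, such as the uniform source, with squared error. Without loss, $\hat A$ is the convex hull of the support.
* **(F)** Finite $A$ and $\hat A$, with the laws $\mu_y$, $y\in\mathcal K$, linearly independent. This holds, for example, for Hamming distortion.

The following lemma is proved in Appendix A.

**Lemma 1.** In case (B), $\mathcal K$ is finite and the laws $\mu_y$, $y\in\mathcal K$, are linearly independent. In all cases there is a function $f$ on $A$ with
$$|E_y\eta(X,y)-E_yf(X)|\le C\ln(1/c(y))\qquad\text{for all }y\in\hat A .$$
It is bounded in cases (B) and (F), and equals $(x^2-1)/2$ in case (G).

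### D. Brownian motion in a strip

In cases (B) and (F), let $\mathcal F_Y$ be the space of centered functions on the finite support of $\nu$. Let $\mathcal F_X$ be spanned by $E^*[\eta|X]$ and the functions $E^*[b(Y)|X]$, $b\in\mathcal F_Y$. In case (G), let $\mathcal F_X$ be spanned by $(x^2-1)/2$ and $\mathcal F_Y$ by $(y^2-1+D^*)/2$.

Choose bases $F^X$ and $F^Y$ of these spaces and put $F=(F^X,F^Y,\eta)$. Coordinatewise,
$$
E^*[F|X]\in\mathcal F_X,\qquad E^*[F|Y]\in\mathcal F_Y. \tag{3}
$$
The covariance $\Sigma$ of $F$ under $P^*$ is nonsingular. Indeed, $P^*$ is equivalent to $\mu\times\nu$. Moreover $\eta$ is not a function of $x$ plus a function of $y$, since otherwise $P^*$ would be a product and $R=0$.

Let $W$ be the law on $[0,T]$ of a Brownian motion $\omega=(\omega^X,\omega^Y,\omega^\eta)$ with covariance $\Sigma$. Define
$$
\mathcal E_c(T)=\inf\big\{H(\Pi\|W):\ \Pi(\operatorname{osc}\omega^\eta\le1)=1,\ \ \omega^X\text{ has the same law under }\Pi\text{ and }W\big\}.
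$$
Define $\mathcal E_s(T)$ by requiring in addition that $\omega^Y$ have the same law under $\Pi$ and $W$. Restricting $\Pi$ to subintervals shows that both functions are superadditive. Hence the following limits exist and equal the corresponding suprema:
$$
\Gamma_c=\lim_{T\to\infty}\mathcal E_c(T)/T,\qquad \Gamma_s=\lim_{T\to\infty}\mathcal E_s(T)/T .
$$
By Brownian scaling, replacing the width $1$ by $w$ replaces $\mathcal E(T)$ by $\mathcal E(T/w^2)$.

We use the following result of Lv [11, Thm. 2.1]. For independent standard Brownian motions $B$ and $B'$,
$$
\frac1T\,E\Big[-\ln\sup_z\Pr\big(z+B_t-\beta B'_t\in[0,w]\text{ for all }t\le T\,\big|\,B'\big)\Big]\to\frac{\gamma(\beta)}{w^2}, \tag{4}
$$
where $\pi^2(1+\beta^2)/2\le\gamma(\beta)<\infty$.

## III. The Second-Order Limits

Let $G$ be the distribution function of $\nu$, with $\hat A$ ordered arbitrarily in case (F). The *random permutation decoder* of [1] is
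$$g_L(b)=G^{-1}\big((\pi_L(b)-\tfrac12)/N\big),$$
where $\pi_L$ is a uniformly random bijection from the branches to $\{1,\dots,N\}$. It is drawn once and used at all times.

**Theorem 1.** For a source of class (G), (B), or (F), almost surely,
$$
\lim_{L\to\infty}\Lambda^2\Big(\inf_gD(g)-D^*\Big)=\lim_{L\to\infty}\Lambda^2\big(D(g_L)-D^*\big)=\frac{\Gamma_c}{\lambda},
$$
$$
\lim_{L\to\infty}\Lambda^2\Big(\inf_g\Delta(g)-D^*\Big)=\lim_{L\to\infty}\Lambda^2\big(\Delta(g_L)-D^*\big)=\frac{\Gamma_s}{\lambda}.
$$
The infima are over all decoders of length $L$.

**Theorem 2.** Let $\sigma_0^2=E^*\operatorname{Var}(\eta|X)$ and $\sigma_1^2=\operatorname{Var}E^*[\eta|X]$. Then
$$\Gamma_c=\sigma_0^2\,\gamma(\sigma_1/\sigma_0),\qquad 0<\Gamma_c\le\Gamma_s<\infty .$$
For the Gaussian source, $\Gamma_c<\Gamma_s$ for every $M\ge2$.

In case (G), $\sigma_0^2=(1-D^{*2})/2$ and $\sigma_1^2=(1-D^*)^2/2$, which gives (1).

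The intuition is as follows.

* With $N$ branches, no path can raise $\xi$ by much more than $\Lambda$ over any interval.
* By (2), a good path cannot afford a lasting drop in $\xi$. So $\xi$ must stay in a strip of width about $\Lambda$.
* The excess distortion pays for the relative entropy of this confinement. A source encoder cannot alter the law of the source. A simulator cannot alter the law of the input either.

Theorem 1 is proved in Sections IV and V.

*Proof of Theorem 2.* With the law of $\omega^X$ fixed, conditioning minimizes relative entropy, so
$$\mathcal E_c(T)=E\big[-\ln W(\operatorname{osc}\omega^\eta\le1\mid\omega^X)\big].$$
Given $\omega^X$, the path $\omega^\eta$ is a known Brownian path with variance parameter $\sigma_1^2$ plus an independent one with parameter $\sigma_0^2>0$. The conditional probability is at least the best probability of staying in a fixed strip of width $1$. It is at most $2+1/\delta$ times the best probability for width $1+\delta$. Now (4) gives the formula for $\Gamma_c$. Conditioning on both $\omega^X$ and $\omega^Y$ gives a law admissible for $\mathcal E_s$, so (4) also shows that $\Gamma_s<\infty$.

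In case (G), write $D=D^*$ and use the spanning functions of Section II-D as bases. Then
$$\operatorname{Var}F^X=\tfrac12,\qquad \operatorname{Var}\eta=1-D,\qquad \operatorname{Cov}(F^X,\eta)=\tfrac12(1-D),$$
$$\operatorname{Var}F^Y=\operatorname{Cov}(F^Y,F^X)=\operatorname{Cov}(F^Y,\eta)=\tfrac12(1-D)^2 .$$
With $p=(1-D)/(1+D)$, linear regression gives
$$
\omega^Y=p(1-D)\,\omega^X+pD\,\omega^\eta+\omega^\perp, \tag{5}
$$
where under $W$ the Brownian motion $\omega^\perp$ is independent of $(\omega^X,\omega^\eta)$. The variance parameter of $p(1-D)\omega^X+\omega^\perp$ is smaller than that of $\omega^Y$ by $p^2D(1-D)>0$.

Let $\Pi$ be admissible for $\mathcal E_s(T)$. Let $\tilde\Pi$ keep the $\Pi$-law of $(\omega^X,\omega^\eta)$ and draw $\omega^\perp$ independently from its $W$-law. Then
$$H(\Pi\|W)=H(\tilde\Pi\|W)+H(\Pi\|\tilde\Pi)\ge\mathcal E_c(T)+H(\Pi\|\tilde\Pi).$$

Consider the increment of $\omega^Y$ over an interval of length $t_0$. Under $\Pi$ it has its Wiener law. Under $\tilde\Pi$, by (5), it is a centered Gaussian with a smaller variance parameter plus a term bounded by $1$. For a sufficiently large fixed $t_0$, the two laws therefore differ in total variation by at least some $c_0>0$ that depends only on $D$.

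Given $(\omega^X,\omega^\eta)$, increments of $\omega^\perp$ over disjoint intervals are independent under $\tilde\Pi$. The chain rule, data processing, and Pinsker's inequality thus give $H(\Pi\|\tilde\Pi)\ge2c_0^2\lfloor T/t_0\rfloor$. Hence $\Gamma_s\ge\Gamma_c+2c_0^2/t_0$. ∎

## IV. Necessary Conditions for Nearly Optimal Decoders

Suppose that along some sequence $L\to\infty$ there are decoders with $\lambda\Lambda^2(D(g)-D^*)\le\Gamma<\infty$. In the *simulation case* we assume this with $\Delta(g)$ in place of $D(g)$. We will show that $\Gamma\ge\Gamma_c$, and that $\Gamma\ge\Gamma_s$ in the simulation case.

In case (G), clip all labels to $[-\ln\Lambda,\ln\Lambda]$. This adds at most $4E[X^2;|X|>\ln\Lambda]=o(\Lambda^{-2})$ to the distortion.

Fix $T,\delta>0$ and put
$$\ell=\lfloor\Lambda^{3/2}\rfloor,\quad \theta=\ell/\Lambda^2,\quad J=\lfloor T/\theta\rfloor,\quad K=\lceil\Lambda^2\rceil,\quad n=KJ(\ell+L).$$
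Divide time into *cells* of $\ell$ letters, each followed by a *gap* of $L$ letters. Group the cells into $K$ *segments*, each made of $J$ consecutive cells and the gaps between them. The data of a cell or segment are its source letters and the input symbols on which its labels depend. Different cells use disjoint input symbols.

Let $P$ be a law of $(X^n,U)$ attaining $D_n(g)$, or $\Delta_n(g)$ in the simulation case. Put $Y_t=y_t(U)$. By (2),
$$
-E_P\xi_n\le(\Gamma T+o(1))K. \tag{6}
$$
Let $Q$ be the law under which $U$ is uniform and, given $U$, the $X_t$ are independent with laws $\mu_{Y_t}$. Under $Q$ the cells are IID, and so are the segments. The subscripts "seg" and "cell" denote the law of a uniformly chosen segment or cell.

### A. Process approximation

The first condition is a quantitative relative of the fact that the bits of a good code look like coin flips [18].

**Lemma 2 (Condition 1).** We have $H(P_{\rm seg}\|Q_{\rm seg})\le\Gamma T+o(1)$ and $H(P_{\rm cell}\|Q_{\rm cell})=O(\theta)$. Under $P_{\rm seg}$, the sum $\sum_t\ln(1/c(Y_t))$ has bounded mean.

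*Proof.* Since $P(u|x)\le1$, we have $dP/dQ\le M^{L-1}e^{-\xi_n}\prod_tc(Y_t)$. Therefore
$$H(P\|Q)+E_P\sum_{t\le n}\ln\frac1{c(Y_t)}\le\Lambda-E_P\xi_n .$$
Both terms on the left are nonnegative. Apply (6) and (E1). ∎

### B. Confinement

**Lemma 3 (Condition 2).** $P_{\rm seg}(\operatorname{osc}\xi>(1+2\delta)\Lambda)\to0$.

*Proof.* An interval of $k$ letters has $M^{k+L-1}$ possible inputs. For each of them $E\exp(\sum\eta)\le M^{-k}$, because $c\le1$. Let $\mathcal A$ be the event that $\xi_t-\xi_s\le(1+\delta)\Lambda$ for all $s<t\le n$. Markov's inequality and a union bound give $P(\mathcal A^c)\le n^2e^{-\delta\Lambda}$.

Put $\underline\xi_t=\min_{s\le t}\xi_s$. On $\mathcal A$ we have $0\le\xi_t-\underline\xi_t\le(1+\delta)\Lambda$. Since $E_P\xi_n^2$ is at most polynomial in $\Lambda$, (6) gives
$$E_P[-\underline\xi_n;\mathcal A]\le-E_P\xi_n+E_P[|\xi_n|;\mathcal A^c]+(1+\delta)\Lambda=O(K).$$
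Thus the expected fraction of segments in which $\underline\xi$ falls by more than $\delta\Lambda$ tends to zero. On $\mathcal A$, every other segment has oscillation at most $(1+2\delta)\Lambda$. ∎

### C. Moment conditions

The next lemma says that a designed table cannot reduce the fluctuations that have to be confined.

By linear independence, or directly in case (G), choose $\phi^Y$ with $E_y\phi^Y=F^Y(y)$ on the support of $\nu$. Take it bounded in cases (B) and (F), and equal to $(x^2-1)/2$ in case (G). Use the same formula to extend $F^Y$ to all of $\hat A$. Put $\phi=(F^X,\phi^Y,f)$, with $f$ from Lemma 1. Then
$$
F(x,y)=\phi(x)+r(x,y)+e(y),\qquad E_yr(X,y)=0,\qquad |e(y)|\le C\ln(1/c(y)). \tag{7}
$$
Since $e$ vanishes on the support of $\nu$, we have $E^*[\phi|Y]=E^*[F|Y]$ and $E\phi(X)=0$.

**Lemma 4 (Condition 3).** There is a function $\Omega=(\Omega^X,\Omega^Y,\Omega^\eta)$ of the data of a cell, with $\Omega^Y$ depending only on the inputs, such that
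$$E_Q\Omega=O(\theta),\qquad E_Q\Omega\Omega^{\mathsf T}=\theta\Sigma+o(\theta),\qquad E_Q|\Omega|^4=o(\theta).$$
Moreover, if the $j$th cell of a segment ends at time $t_j$, then in $P_{\rm seg}$-probability
$$\max_{j\le J}\Big|\Omega_1+\dots+\Omega_j-\Lambda^{-1}\sum_{t\le t_j}F(X_t,Y_t)\Big|\to0 .$$

*Proof.* With sums taken over one cell, put
$$S=\Lambda^{-1}\sum\phi(X_t),\qquad S'=\Lambda^{-1}\sum(F-e)(X_t,Y_t),\qquad \bar S=\Lambda^{-1}\sum E_{Y_t}\phi .$$
Under $Q$ and given $U$, both $S$ and $S'$ are sums of independent terms, and both have mean $\bar S$. Their centered fourth moments are at most $\theta^2(\ln\Lambda)^C$. Let $\tau=\Lambda^{-1/16}$ and $I=1\{|\bar S|\le\tau\}$, and define $\Omega=IS'$.

*Truncation is rare.* Under $P_{\rm cell}$, $S$ is a centered IID sum with fourth moment $O(\theta^2)$. So $P_{\rm cell}(|S|>\tau/2)=o(\theta)$. Likewise $Q(|S-\bar S|>\tau/2)=o(\theta)$, and (E2) transfers this bound to $P_{\rm cell}$. Hence
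$$P_{\rm cell}(I=0)=o(\theta),\qquad Q(I=0)\to0, \tag{8}$$
where the second statement uses Pinsker's inequality.

*Moments of $IS$.* By (8) and Cauchy–Schwarz, under $P_{\rm cell}$ the vector $IS$ has mean $o(\theta)$ and second moment matrix $\theta\operatorname{Cov}\phi+o(\theta)$.

Let $q=E_Q|IS|^2$, so that $E_Q|I\bar S|^2\le q$. Then $E_Q|IS|^4\le8\tau^2q+8\theta^2(\ln\Lambda)^C$. Applying (E3) to $|IS|^2$ gives
$$q\le O(\theta)+C\tau\sqrt{\theta q}.$$
Thus $q=O(\theta)$, and $E_Q|IS|^4$ and $E_Q|\Omega|^4$ are $o(\theta)$. Applying (E3) to the entries of $IS$ and $ISS^{\mathsf T}$ now gives
$$
E_Q\Omega=E_Q[IS]=O(\theta),\qquad E_Q[ISS^{\mathsf T}]=\theta\operatorname{Cov}\phi+o(\theta). \tag{9}
$$

*Conditional covariances.* We claim that
$$
\begin{aligned}
E_Q[I\operatorname{Cov}(S|U)]&=\theta E^*\operatorname{Cov}(\phi|Y)+o(\theta),\\
E_Q[I\operatorname{Cov}(S'|U)]&=\theta E^*\operatorname{Cov}(F|Y)+o(\theta).
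\end{aligned} \tag{10}
$$
In case (G), the one-letter conditional covariances are affine in $y^2$. The event $I=1$ forces $\ell^{-1}\sum Y_t^2=1-D^*+o(1)$, so (10) follows from (8).

In cases (B) and (F), these covariances are bounded and continuous in $y$. It then suffices to show that the $Q$-law of $Y_t$ converges weakly to $\nu$. By Lemma 2, $P_{\rm cell}$ and $Q_{\rm cell}$ are close in total variation. So any limit point $\nu'$ satisfies $\int\ln(1/c)\,d\nu'=0$ and $\int\mu_y\,\nu'(dy)=\mu$. Linear independence on $\mathcal K$ gives $\nu'=\nu$.

Since $S$ and $S'$ have the same conditional mean, (9) and (10) yield
$$E_Q\Omega\Omega^{\mathsf T}=\theta\big(\operatorname{Cov}\phi-E^*\operatorname{Cov}(\phi|Y)+E^*\operatorname{Cov}(F|Y)\big)+o(\theta)=\theta\Sigma+o(\theta).$$

*Path approximation.* By (8), with $P_{\rm seg}$-probability tending to one no cell is truncated. By Lemma 2 and (7), $\sum|e(Y_t)|$ has bounded mean. It remains to treat the gaps, which contain $O(\Lambda^{3/2})$ letters.

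Kolmogorov's inequality shows that the partial sums of $\phi(X_t)$ over the gaps are uniformly $o(\Lambda)$ in $P_{\rm seg}$-probability. Applied conditionally on $U$, it gives the same for $r(X_t,Y_t)$ under $Q_{\rm seg}$. Fact (E2) transfers this to $P_{\rm seg}$. ∎

### D. The converse

Interpolate the partial sums of the $\Omega_j$ linearly, placing the $j$th at time $jT/J$. By Lemma 4 and the invariance principle for triangular arrays, along a subsequence the $Q_{\rm seg}$-law of this path converges to $W^v$. This is the law $W$ with some constant drift $v$ added.

By Lemma 2 and (E2), the $P_{\rm seg}$-laws are tight. Let $\Pi$ be a limit point. Lower semicontinuity gives $H(\Pi\|W^v)\le\Gamma T$.

By Lemmas 3 and 4, $\operatorname{osc}\omega^\eta\le1+2\delta$ holds $\Pi$-almost surely. Since the source is IID, $\omega^X$ has its $W$-law under $\Pi$. In the simulation case $U$ has the same law under $P$ and $Q$, so $\omega^Y$ has its $W^v$-law under $\Pi$.

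It remains to remove the drift. Let $v'=(0,E_\Pi\omega^Y(T)/T,0)$, and let $\Pi'$ be the $\Pi$-law of $\omega(t)-tv'$. Then $\Pi'$ is admissible for the relevant problem $\mathcal E=\mathcal E_c$ or $\mathcal E_s$, with width $1+2\delta$. The vector $a=E_{\Pi'}\omega(T)$ has only an $\eta$-coordinate, so $|a|\le1+2\delta$. With $b=v-v'$, the Cameron–Martin formula gives
$$
\Gamma T\ge H(\Pi'\|W^{b})=H(\Pi'\|W)-b^{\mathsf T}\Sigma^{-1}a+\tfrac T2\,b^{\mathsf T}\Sigma^{-1}b
\ \ge\ \mathcal E\Big(\frac{T}{(1+2\delta)^2}\Big)-\frac{a^{\mathsf T}\Sigma^{-1}a}{2T}.
$$
Divide by $T$, let $T\to\infty$, and then let $\delta\to0$. This proves the lower bounds in Theorem 1. ∎

## V. The Random Permutation Decoder

We treat the two problems together. From now on $\Gamma$ means $\Gamma_c$, or $\Gamma_s$ in the simulation case. Fix $0<\varepsilon<1/20$ and $T>0$.

### A. Soft covering by a time-invariant trellis

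We first use independent labels $G^{-1}(V_b)$, where the $V_b$ are IID uniform on $(0,1)$. Let $V(u)$ be the sequence of these variables along the input $u$. Accordingly, we regard $P^*$ as a law of $(X,V)$ with $Y=G^{-1}(V)$.

Divide $n\le\Lambda^{30}$ letters into blocks. Let $h_j\ge0$ be a function of the first $j$ blocks such that, for each value of the earlier blocks,
$$
E^*[h_j\mid\text{source letters of block }j]=1. \tag{11}
$$
Then $w=\prod_jh_j\prod_te^{\imath(x_t,y_t)}$ is the density of a probability law $P$ with respect to $\mu^n\times\text{Lebesgue}$. Let $\mathcal G$ be a set on which every time interval $I$ satisfies
$$
\sum_{t\in I}\eta(x_t,y_t)+\sum_{j:\ \text{block }j\text{ meets }I}\ln^+h_j\le(1-\varepsilon)\Lambda. \tag{12}
$$
Call an input *generic* if no word of length $\ell_0=\lceil\varepsilon L/2\rceil$ occurs in it twice. Put
$$Z(x)=M^{-(n+L-1)}\sum_{u\text{ generic}}(1_{\mathcal G}w)(x,V(u)).$$

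**Lemma 5.** Averaged over $X^n\sim\mu^n$ and the labels, $E(Z-1)^2$ is at most $P(\mathcal G^c)$ plus a negligible term.

*Proof.* The fraction of nongeneric inputs is at most $(n+L)^2M^{-\ell_0}$. A generic input uses distinct branches. Hence $EZ$ equals $P(\mathcal G)$ up to a negligible term. It now suffices to show that, for each generic $u$, $E[Z\mid X^n,V(u)]$ is at most $1$ plus a negligible term. That gives $EZ^2\le(1+\text{negligible})EZ$, and the lemma follows.

For a generic $u'$, *mark* each time at which $u'$ uses a branch that $u$ uses at some time. The difference of the two times is the *shift*. Suppose the windows at two marked times share at least $\ell_0$ symbols. Since $u$ is generic, their shifts agree, and so all times between them are marked.

The marked times therefore form runs $I_1,\dots,I_k$, each with a constant shift. The symbols used by consecutive runs overlap in fewer than $\ell_0$ places. There are at most $n^{3k}$ possible lists of $k$ runs and shifts. The fraction of inputs $u'$ with a given list is at most $\prod_iM^{-(|I_i|+L-\ell_0)}$.

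Applying (12) to each run gives
$$
(1_{\mathcal G}w)(x,V(u'))\le\prod_{i\le k}M^{|I_i|}e^{(1-\varepsilon)\Lambda}\ \prod_{t\text{ unmarked}}e^{\imath(x_t,y_t(u'))}\prod_{j:\ \text{block }j\text{ has no mark}}h_j .
$$
The labels at unmarked times are independent of each other and of $V(u)$. Integrate them out from the last block to the first. By (11) and $\int e^{\imath(x,y)}\nu(dy)=1$, the last two products together have conditional mean one. Therefore
$$E[Z\mid X^n,V(u)]\le\sum_{k\ge0}\big(n^3M^{\ell_0}e^{-\varepsilon\Lambda}\big)^k .$$
The ratio of this series is at most $Mn^3e^{-\varepsilon\Lambda/2}$, which is negligible. ∎

### B. Confinement with exact marginals

Consider $m=2\lfloor T\Lambda^2/2\rfloor$ letters under $P^*$, grouped into *steps* of two letters. In this subsection $X$ and $Y$ denote the whole vectors. Let $\Theta$ list, for each step, the unordered pair of source letters and the unordered pair of reproduction letters. Given $\Theta$, the only freedom in a step is how these letters are ordered and matched.

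Call a function *symmetric* if it is unchanged when the two pairs $(X_t,Y_t)$ of any step are exchanged. Suppose that $\psi$ is symmetric, $E^*[\psi|\Theta]=1$, and $\kappa$ is a function of $\Theta$. Then
$$
E^*[\kappa\psi|X]=E^*[\kappa|X],\qquad E^*[\kappa\psi|Y]=E^*[\kappa|Y]. \tag{13}
$$
Indeed, by symmetry, conditioning on $X$ has the same effect as conditioning on the unordered source pairs, which $\Theta$ determines. The same holds for $Y$.

The matching can therefore be used to steer $\xi$ without disturbing either marginal. The next lemma is proved in Appendix B.

**Lemma 6.** There is a set of *regular* values of $\Theta$ whose complement has negligible probability. There is also a function $\chi(\Theta)\ge0$, each of whose moments is bounded in $L$, with the following property. For every $|z|\le\Lambda$ there is a symmetric $\psi_z$ with $E^*[\psi_z|\Theta]=1$ and $0\le\psi_z\le e^\chi$. If $\Theta$ is regular and $\psi_z>0$, then $\xi$ stays within $\varepsilon\Lambda$ of the interval between $0$ and $z$ at even times, and $|\xi_m-z|\le\varepsilon\Lambda$.

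Steering alone does not give the optimal constant. We will imitate a nearly optimal Brownian law and then repair its marginals with the following lemma.

**Lemma 7.** There are $b,C>0$, depending only on the one-letter law $P^*$, with the following property. Let $\alpha(X)$ and $\beta(Y)$ be symmetric, take values in $[0,1]$, and have equal means. Then some function $\kappa(\Theta)\ge0$ satisfies
$$E^*[\kappa|X]=\alpha,\qquad E^*[\kappa|Y]=\beta,\qquad E^*\kappa^{1+b}\le C .$$

*Proof.* We use reverse hypercontractivity in the form $E[f(\mathsf X)g(\mathsf Y)]\ge\|f\|_p\|g\|_p$ for $f,g\ge0$. It holds in every dimension in two settings:

* IID Gaussian pairs with correlation $\varrho\in(0,1)$, with $p=1-\varrho$ [19].
* $\mathsf X$ obtained from a finite-alphabet IID vector $\mathsf Y$ by resampling each coordinate with probability $c_0\in(0,1)$, with $p=1-\sqrt{1-c_0}$. This is the inequality for simple semigroups in [20] combined with the reverse Hölder inequality.

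The first setting covers case (G). In cases (B) and (F), $e^{\imath}\ge c_0$ for some $c_0\in(0,1)$. Thus $P^*=c_0\,\mu\times\nu+(1-c_0)P'$, where $P'$ also has marginals $\mu$ and $\nu$. So $X$ arises from $Y$ by resampling and then applying the channel $P'(\cdot|y)$. Averaging $\alpha$ over this channel preserves its mean and its range. In all cases there is therefore $a=2/p>2$ such that
$$E^*[\alpha\beta]\ge\delta^{a}\quad\text{for all }[0,1]\text{-valued }\alpha(X),\beta(Y)\text{ with mean }\delta .$$

Starting from $\alpha_0=\alpha$ and $\beta_0=\beta$, put
$$\alpha_{i+1}=\alpha_i-E^*[\alpha_i\beta_i|X],\qquad\beta_{i+1}=\beta_i-E^*[\alpha_i\beta_i|Y].$$
These functions are symmetric and take values in $[0,1]$. Their common means satisfy $\delta_{i+1}\le\delta_i-\delta_i^a$, so $\delta_i\le Ci^{-1/(a-1)}$.

Hence $\kappa=\sum_{i\ge0}\alpha_i\beta_i$ has the required conditional means. Where $\kappa>2i$, its first $i$ terms contribute less than half of it. Thus $E^*[\kappa;\kappa>2i]\le2\delta_i$, and any $b<1/(a-1)$ will do. ∎

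**Lemma 8.** For large $L$ there is $h\ge0$ with $E^*[h|X]=1$, and with $E^*[h|Y]=1$ in the simulation case, such that under $hP^*$:

1. The oscillation of $\xi$ over even times is at most $(1-9\varepsilon)\Lambda$, except with negligible probability.
2. Each moment of $\ln^+h$ is bounded in $L$.
3. The mean of $\ln^+h$ is at most $\Gamma T/(1-10\varepsilon)^2+5$.

*Proof.* Write $\Phi(t)=t\ln^+t$. Choose $\Pi$ admissible for width $1-10\varepsilon$ with $H(\Pi\|W)\le\Gamma T/(1-10\varepsilon)^2+1$.

Let $\delta>0$. Truncate $d\Pi/dW$, approximate it by a continuous function, and multiply by a continuous cutoff. This gives a bounded continuous $k\ge0$ that vanishes when $\operatorname{osc}\omega^\eta\ge1-9\varepsilon$ and satisfies
$$E_W|k-d\Pi/dW|\le\delta,\qquad E_W\Phi(k)\le H(\Pi\|W)+1 .$$
Let $\omega_L$ interpolate $\Lambda^{-1}\sum_{s\le t}F(X_s,Y_s)$ through the even times, rescaled to $[0,T]$. Put $h'=k(\omega_L)$. This function is symmetric, and $E^*\Phi(h')\to E_W\Phi(k)$ by Donsker's theorem.

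*The marginals of $h'$ are nearly correct.* The function $\bar k=E_W[k|\omega^X]$ is bounded and continuous in $\omega^X$, and $E_W|\bar k-1|\le\delta$. Let $Y'$ be a conditionally independent copy of $Y$ given $X$, with associated path $\omega_L'$. By (3) and Donsker's theorem, $(\omega_L,\omega_L')$ converges to two Brownian motions that share $\omega^X$ and are conditionally independent given it. Hence
$$E^*\big(E^*[h'|X]-\bar k(\omega^X_L)\big)^2=E\big[(k(\omega_L)-\bar k(\omega_L^X))(k(\omega_L')-\bar k(\omega_L^X))\big]\to0 .$$
So $E^*\big|E^*[h'|X]-1\big|\le\delta+o(1)$. In the simulation case the same argument applies to $Y$.

*Repair.* In the simulation case put
$$h''=\frac{h'}{\max(1,E^*[h'|X])\,\max(1,E^*[h'|Y])}.$$
Then $E^*h''\ge1-4\delta$ for large $L$. Obtain $\kappa$ from Lemma 7 with $\alpha=1-E^*[h''|X]$ and $\beta=1-E^*[h''|Y]$. For source coding, omit the second factor of the denominator and take $\kappa=\alpha$. Define
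$$h=h''+\kappa\psi_0 .$$
By (13), $h$ has the required conditional means.

The oscillation bound can fail only on a part of mass $E^*[\kappa;\Theta\text{ irregular}]$. By Hölder's inequality this is negligible. Since $\ln^+h\le C+\ln^+\kappa+\chi$, Hölder's inequality also gives the second assertion.

Finally, convexity gives $\Phi(s+t)\le\Phi(s)+\Phi(t)+(s+t)\ln2$. Therefore
$$E^*\Phi(h)\le E^*\Phi(h')+E^*[\kappa(\ln^+\kappa+\chi)]+\ln2 .$$
Since $E^*\kappa\le4\delta$, Cauchy–Schwarz bounds the middle term by $C\sqrt\delta$, with $C$ independent of $\delta$. Choose $\delta$ so that this is at most $1$. ∎

### C. The test channel

Use $K=\lceil\Lambda^{20}\rceil$ blocks. Each consists of a *link* of $2\lfloor\Lambda^2/2\rfloor$ letters followed by a *main piece* of $m$ letters. Lemma 6 is applied to the links with $T=1$. Define the cost of block $j$ and the running level by
$$
\tau_j=\chi(\text{link }j)+\ln^+h(\text{main piece }j),\qquad
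\zeta_t=\frac\Lambda2+\xi_t+\sum_{j\text{ completed by time }t}\tau_j .
$$
Let $z_j^*$ be $3\varepsilon\Lambda$ minus the smallest partial sum of $\eta$ at even times in main piece $j$, counting the empty sum. Let $z_j$ be $z_j^*$ minus the level at the start of block $j$. Replace $z_j$ by $0$ if $|z_j|>\Lambda$. Put
$$h_j=\psi_{z_j}(\text{link }j)\,h(\text{main piece }j).$$

Integrating over the link first and using (13) proves (11). In the simulation case the same identity holds for the reproduction letters, so
$$
\int w(x,v)\,\mu^n(dx)=1\quad\text{for almost every }v. \tag{14}
$$
Under $P$ the main pieces have law $hP^*$ and the values $\Theta$ of the links have their $P^*$-law, all independently. Hence the $\tau_j$ are IID with bounded moments. They satisfy $\ln^+h_j\le\tau_j$ and
$$E\tau_j\le\Gamma T/(1-10\varepsilon)^2+C_\varepsilon,$$
where $C_\varepsilon$ does not depend on $T$.

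Let $\mathcal B\subset(0,1)$ be the set of points within $N^{-1/3}$ of a jump of $G^{-1}$. In case (G), let $\mathcal B$ instead be the complement of $[N^{-1/6},1-N^{-1/6}]$. Define $\mathcal G$ by three requirements:

1. Every link is regular, every main piece obeys the oscillation bound of Lemma 8, and every $\tau_j\le\sqrt\Lambda$.
2. Every letter has $|\eta|\le\Lambda^{3/4}$ and $V_t\notin\mathcal B$.
3. $\sum_j\tau_j\le K(E\tau_1+1)$.

The first requirement fails with negligible probability. On $\{\tau_j\le\sqrt\Lambda\}$ the density of block $j$ relative to $P^*$ is at most $e^{\sqrt\Lambda}$. Since $\eta$ has exponential tails under $P^*$, the second also fails with negligible probability. Chebyshev's inequality handles the third. Thus $P(\mathcal G^c)=O(\Lambda^{-20})$.

On $\mathcal G$, every block starts at a level in $[2\varepsilon\Lambda,(1-4\varepsilon)\Lambda]$. This follows by induction. The target $z_j^*$ lies in $[3\varepsilon\Lambda,(1-6\varepsilon)\Lambda]$, and the link ends within $\varepsilon\Lambda$ of it. The main piece then stays in $[2\varepsilon\Lambda,(1-5\varepsilon)\Lambda]$, and adding $\tau_j$ raises the level by at most $\sqrt\Lambda$.

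It follows that $\zeta_t\in[\varepsilon\Lambda,(1-3\varepsilon)\Lambda]$ at all even times. The left side of (12) is then at most $(1-4\varepsilon)\Lambda+2\Lambda^{3/4}+\sqrt\Lambda$, so (12) holds for large $L$. Also, on $\mathcal G$,
$$
-\xi_n\le K(E\tau_1+1)+\Lambda. \tag{15}
$$

### D. The coding theorem

Let $\pi_L(b)$ be the rank of $V_b$, which is a uniformly random bijection. Apply Lemma 5, Markov's inequality, and the Dvoretzky–Kiefer–Wolfowitz inequality. With probability $1-O(\Lambda^{-2})$ the labels satisfy
$$\int(Z-1)^2d\mu^n\le\Lambda^{-18},\qquad\max_b\big|V_b-(\pi_L(b)-\tfrac12)/N\big|\le N^{-1/3}.$$
Fix such labels. On generic inputs define the measure
$$\rho(dx,u)=M^{-(n+L-1)}\,\frac{(1_{\mathcal G}w)(x,V(u))}{\max(1,Z(x))}\,\mu^n(dx).$$
Its source marginal is $\min(1,Z)\mu^n$, and its mass is at least $1-\Lambda^{-9}$. In the simulation case, (14) shows that its input marginal is dominated by the uniform law.

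Complete $\rho$ to a probability law with $X^n\sim\mu^n$. In the simulation case do so by adding the normalized product of the two deficits, which makes $U$ uniform as well.

Now decode with $g_L$. On the support of $\rho$ no $V_t$ lies in $\mathcal B$. So the permutation labels equal the independent labels in cases (B) and (F), and differ from them by $O(N^{-1/6})$ in case (G). The effect on the distortion is negligible.

The labels of $g_L$ are $O(\sqrt\Lambda)$ in case (G). By Cauchy–Schwarz, the added mass therefore contributes $O(\Lambda\cdot\Lambda^{-9/2})$ per letter in every case. Since $n=K(T+1)\Lambda^2(1+o(1))$, (2) and (15) give
$$
\lambda\Lambda^2\big(D_n(g_L)-D^*\big)\le\frac{\Gamma T/(1-10\varepsilon)^2+C_\varepsilon+1}{T+1}+o(1). \tag{16}
$$
In the simulation case the same bound holds for $\Delta_n(g_L)$.

Concatenate independent copies of this coupling. Pair the $L-1$ outputs that straddle two inputs with fresh source letters. This adds $O(\Lambda^2/n)$ per letter, so (16) holds for $D(g_L)$, and for $\Delta(g_L)$ in the simulation case.

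The exceptional probabilities are summable in $L$. Apply the Borel–Cantelli lemma, and let $T\to\infty$ and then $\varepsilon\to0$ along sequences. Together with Section IV, this proves Theorem 1. ∎

## VI. Numerical Example

For the Gaussian source at one bit per letter, (1) reads
$$
L^2\big(D(g_L)-\tfrac14\big)\to\frac{15\,\gamma(\sqrt{3/5})}{64(\ln2)^2}\ \ge\ \frac{3\pi^2}{16(\ln2)^2}\approx3.85 .
$$
The mean squared errors (MSE) measured in [1, Table I] are as follows.

| $L$ | 8 | 10 | 12 | 16 | 20 | 24 | 28 |
|---|---|---|---|---|---|---|---|
| MSE | .2989 | .2835 | .2740 | .2638 | .2582 | .2557 | .2542 |
| $L^2(\text{MSE}-\frac14)$ | 3.13 | 3.35 | 3.46 | 3.53 | 3.28 | 3.28 | 3.29 |

The excess distortion falls by a factor of more than eleven while its product with $L^2$ barely moves. The data therefore show the exponent clearly. They do not confirm the constant, since they still lie below the limit, and our theorem does not quantify the lower-order terms. By Theorem 1, the gains from optimized tables reported at small $L$ in [1] and [5] can persist only in those terms.

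Three questions remain open. We have no closed form for $\gamma$ or $\Gamma_s$. The Laplacian source of [1] lies outside our three classes. Finally, the converse uses the finite window to make the cells independent under $Q$, so it does not cover decoders with feedback.

## Appendix A: Proof of Lemma 1

Case (G) is a direct computation. In case (F), linear independence lets us choose $f$ with $E_yf=E_y\eta$ on $\mathcal K$. Off $\mathcal K$, the function $\ln(1/c)$ is bounded away from zero.

In case (B) there is a finite measure $\tilde\mu$, equivalent to $\mu$, with
$$c(y)\,E_yf=e^{-\lambda y^2}\int f(x)e^{2\lambda xy}\,\tilde\mu(dx).$$
Taking $f=1$ shows that $c$ is real analytic on $\mathbb R$ and tends to zero at infinity. Thus $1-c$ has finitely many zeros $y_j$ in $\hat A$, of finite orders $k_j$. On $\hat A$,
$$\ln(1/c)\ge1-c\ge c_0\prod_j|y-y_j|^{k_j}$$
for some $c_0>0$.

A nonzero real exponential polynomial has finitely many real zeros. Since $\mu$ has infinite support, the functions $x^ie^{2\lambda xy_j}$, $0\le i<k_j$, are linearly independent in $L^2(\tilde\mu)$. In particular, the laws $\mu_{y_j}$ are linearly independent.

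It also follows that $f$ can be chosen in the span of these functions so that, at each $y_j$, the derivatives of $y\mapsto E_yf$ of order below $k_j$ take prescribed values. Match them to those of the analytic function $y\mapsto E_y\eta(X,y)$ and apply Taylor's theorem. ∎

## Appendix B: Proof of Lemma 6

Given $\Theta$, the sums of $\eta$ over the steps are independent. Let $a_i$, $v_i$, and $b_i$ be their conditional means, variances, and centered third absolute moments. These triples are IID with all moments finite, and $Ea_i=0$.

The mean $v=Ev_i$ is positive. Otherwise the two matchings in a step would almost surely give the same sum, and $\eta$ would be a function of $x$ plus a function of $y$.

For an integer $k$ with $k_0\le k\le\Lambda^{1/10}$, divide the steps into $k$ nearly equal groups. Divide each group into $k^2$ nearly equal pieces. A piece has about $s^2=m/(2k^3)$ steps. Choose the constant $k_0$ so large that, for all $k\ge k_0$ and large $L$,
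$$5\sqrt v\,s\le\varepsilon\Lambda/4,\qquad k^2\sqrt v\,s/2\ge2\Lambda .$$
Call $\Theta$ *$k$-regular* if both of the following hold:

* In each group, all partial sums of the $a_i$ have modulus at most $\varepsilon\Lambda/4$.
* In each piece, $\sum v_i\in[vs^2/2,2vs^2]$ and $\sum b_i\le2s^2Eb_1$.

By the inequalities of Doob and Rosenthal, $k$-regularity fails with probability at most $C_q(k^{1-q/2}+k^3s^{-q})$ for every $q\ge2$. Since $s\ge k$, this decays faster than any power of $k$, uniformly in $L$.

Suppose $\Theta$ is $k$-regular. Consider the event that the centered sum over a piece has a prescribed sign and modulus at least $\sqrt v\,s/2$, while its partial sums have modulus at most $5\sqrt v\,s$. The Berry–Esseen and Kolmogorov inequalities give this event conditional probability at least $\frac15-\frac2{25}>\frac1{10}$.

Define the *position* as the centered walk plus the sum of the $a_i$ over completed groups. It differs from $\xi$ by at most $\varepsilon\Lambda/4$. In each piece, prescribe the sign that points from the position toward $z$. All pieces succeed with conditional probability at least $10^{-k^3}$.

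When they do, the position reaches or crosses $z$ within each group. For the rest of that group it is within $\varepsilon\Lambda/4$ of $z$ at the ends of pieces. Completing the group shifts it by at most $\varepsilon\Lambda/4$. Hence the position always stays within $3\varepsilon\Lambda/4$ of the interval between $0$ and $z$, and it ends within $\varepsilon\Lambda/2$ of $z$. So the event $\mathcal A_z$ described in the lemma occurs.

Call $\Theta$ regular if it is $k$-regular for some $k$ in the stated range. In that case take the least such $k$ and put
$$\chi=k^3\ln10,\qquad\psi_z=1_{\mathcal A_z}/P^*(\mathcal A_z|\Theta).$$
Otherwise put $\chi=0$ and $\psi_z=1$. The bound on the failure of $k$-regularity gives the assertions about moments and about the irregular set. ∎
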